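\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SHI}{SHI}
\DeclareMathOperator{\KHI}{KHI}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{THE}{Theorem}[section]
\newtheorem{LE}[THE]{Lemma}
\newtheorem{PR}[THE]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[THE]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Earrings, torus knots and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xie's inequality between the instanton knot homology of a link and the Koszul homology of its Khovanov module. We tie a large torus knot into each component, apply a crude bound that ignores the module structure, and compare leading terms.
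\end{abstract}
\maketitle

\section{Introduction}

Kronheimer and Mrowka \cite{KM11} bounded the dimension of the instanton knot homology $\KHI$ of a knot by the rank of its reduced Khovanov homology. That bound fails for the Hopf link, where the two numbers are $4$ and $2$. Xie found an extension to links which uses the module structure on Khovanov homology.

Let $L\subset S^3$ be a link with $m$ components. One marked point on each component makes $Kh(L;\Z)$ a module over
\[
R_m=\Z[X_1,\dots,X_m]/(X_1^2,\dots,X_m^2),
\]
see \cite{Kh03,HN13}. The Koszul complex $K(\mathbf X)$ of $\mathbf X=(X_1,\dots,X_m)$ is the tensor product over $R_m$ of the $m$ complexes $R_m\xrightarrow{X_i}R_m$. For a module or complex $M$, put $K(\mathbf X,M)=M\otimes_{R_m}K(\mathbf X)$.

\begin{THE}[{\cite[Theorem 1.1]{Xie18}}]\label{main}
Every link $L\subset S^3$ satisfies
\[
2\dim_{\mathbb C}\KHI(L)\le \rank_{\Z} H\bigl(K(\mathbf X,Kh(L;\Z))\bigr).
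\]
\end{THE}

The purpose of this paper is to give a simpler proof. It also yields Xie's reduced inequality, and the sharper bounds by the pointed Khovanov homology of Baldwin, Levine and Sarkar \cite{BLS17} (Theorem \ref{final}).

Xie's proof constructs a spectral sequence from pointed Khovanov homology to the singular instanton homology of $L$ with earrings. Its new edge maps are computed by an obstructed gluing argument on $(S^4,\mathbb{RP}^2)$, and the factor $2$ comes from an adaptation of Fukaya's connected sum theorem. There are also spectral sequences from Khovanov homology to knot Floer homology \cite{Dow24} and from knot Floer homology to $\KHI$ \cite{P26}. We use none of these results.

Our starting point is the crude inequality
\begin{equation}\label{crude}
\dim\KHI(L)\le 2^{m-1}\dim\widetilde{Kh}(L,p;\Q),
\end{equation}
which holds for any base point $p\in L$. It follows from Kronheimer and Mrowka's work without computing a single map in an exact triangle. Our observation is that \eqref{crude} improves itself. Let $J_N$ be the $(2,2N+1)$ torus knot. Tying $J_N$ into the $i$-th component multiplies $\dim\KHI$ by at least $2N+1$. It changes the Khovanov complex by adding $N$ copies of the mapping cone of $X_i$. As $N\to\infty$, the mapping cones dominate and assemble into the Koszul complex, while the ratios $(2N+1)/N$ cancel the powers of $2$ in \eqref{crude}.

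\begin{eg}
For the two-component unlink $U_2$, inequality \eqref{crude} gives $\dim\KHI(U_2)\le4$. Now tie $J_N$ into one component and put the base point on the other. The reduced Khovanov homology becomes $Kh(J_N;\Q)$, of dimension $2N+2$, so
\[
(2N+1)\dim\KHI(U_2)\le 2(2N+2).
\]
Letting $N$ grow gives the sharp bound $\dim\KHI(U_2)\le 2$.
\end{eg}

The ingredients are known. Inequality \eqref{crude} combines \cite{KM11} with an argument of Xie and Zhang \cite[proof of Proposition 3.9]{XZ21}. That argument relies on \cite[Proposition 5.1]{Xie18}, so we prove \eqref{crude} in full. The excision in our proof is the one used for knots in \cite[Section 5]{KM11} and for links in \cite{Xie18}, and the removal of earrings by the skein triangle is from \cite[Section 3]{Xie18}. Lemma \ref{sum} is a standard sutured decomposition, and Lemma \ref{split} is a standard consequence of Lee's deformation \cite{Lee05,Kh06}. The contribution here is the amplification by torus knots, in the spirit of the tensor power trick. It proves the rank inequalities only: we do not recover the spectral sequence of \cite[Theorem 1.4]{Xie18}, which carries more information.

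Instanton homology is taken over $\mathbb C$. From now on Khovanov complexes are taken over $\Q$, unless $\Z$ is displayed.

\section{Singular instanton Floer homology}\label{review}

This section lists the gauge theory that we quote.

Let $Y$ be a closed oriented $3$-manifold, $\Gamma\subset Y$ a possibly empty link, and $\omega$ a union of circles in $Y\setminus\Gamma$ and arcs with ends on $\Gamma$. Assume that each component of $Y$ contains a torus that is disjoint from $\Gamma$ and meets $\omega$ an odd number of times. Then the Floer homology $\II(Y,\Gamma,\omega)$ is defined, and up to isomorphism it depends on $\omega$ only through $[\omega]\in H_1(Y,\Gamma;\Z/2)$ \cite[Sections 3 and 4]{KM11}. We write $\II(Y,\Gamma,\omega)_{(2)}$ for the simultaneous generalized $2$-eigenspace of the operators $\mu(\pt)$, with one point in each component of $Y$. For a disjoint union, this space is the tensor product of those of the components.

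An \emph{earring} at a point $p$ of a link $L\subset S^3$ is a small meridian $e$ around $p$, together with a radial arc $u$ from $p$ to $e$. By definition, $\II^\natural(L,p)=\II(S^3,L\cup e,u)$.

\begin{THE}[{\cite[Corollary 1.3 and Section 8]{KM11}}]\label{KM}
For any link $L\subset S^3$ and $p\in L$, we have $\dim\II^\natural(L,p)\le\dim\widetilde{Kh}(L,p)$.
\end{THE}

\begin{THE}[{\cite[Section 6]{KM11}}]\label{skein}
Let $\Gamma_0$ and $\Gamma_1$ be the two smoothings of a crossing of $\Gamma$, made in a ball disjoint from $\omega$, and suppose all three triples satisfy the assumption above. Their Floer homologies form an exact triangle. In particular,
\[
\dim\II(Y,\Gamma,\omega)\le\dim\II(Y,\Gamma_0,\omega)+\dim\II(Y,\Gamma_1,\omega).
\]
\end{THE}

\begin{THE}[Floer's excision theorem]\label{excision}
Let $T_1,T_2\subset Y\setminus\Gamma$ be disjoint tori, each meeting $\omega$ transversely in one point. Cut $Y$ along them and glue each side of $T_1$ to a side of $T_2$, using a diffeomorphism $T_1\to T_2$ that matches these points, so as to obtain an oriented triple $(Y',\Gamma',\omega')$. Then
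\[
\II(Y,\Gamma,\omega)_{(2)}\cong\II(Y',\Gamma',\omega')_{(2)}.
\]
\end{THE}

For empty $\Gamma$, see \cite[Theorem 7.7]{KM10b}. For links, see \cite[Theorem 5.6]{KM11}, which is formulated over $\Z$, and \cite[Section 3.1]{Xie21} for eigenspaces. We recall why the link makes no difference. The composite of the excision cobordism and its reverse, in either order, is obtained from a product cobordism by deleting two copies of $D^2\times T^2$ and inserting a neck $[0,1]\times T^3$. These pieces miss the singular set. The $2$-eigenspace of the Floer homology of this $T^3$ is a line, in which the relative invariant of $D^2\times T^2$ has a nonzero component. So both composites act on the $2$-eigenspaces as nonzero scalars.

The unknot with an earring is the Hopf link $H$ with an arc $w$ joining its components. Its Floer homology is one-dimensional \cite{KM11}. Moreover,
\begin{equation}\label{hopf}
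\II(S^3,H,w)_{(2)}=\II(S^3,H,w)=\mathbb C,
\end{equation}
because $8-4\mu(\pt)$ is the square of an operator of degree $2$ for the relative $\Z/4$ grading \cite[formula (47)]{Kr97}, and such an operator vanishes on a one-dimensional space.

Finally, $\KHI(L)$ is the sutured instanton homology $\SHI$ of the exterior $E(L)$, with two oppositely oriented meridional sutures on each boundary torus. We need three facts about it.
\begin{enumerate}
\item[(a)] For each boundary torus of $E(L)$, take an annulus $Q_i$ and attach $[-1,1]\times Q_i$ to $E(L)$ by gluing $[-1,1]\times\partial Q_i$ to neighborhoods of the two sutures on that torus. Glue the two resulting boundary tori together so as to get an oriented manifold, with $(1,x)$ identified with $(-1,x)$ for all $x$ on the core of $Q_i$. Let $Z$ be the closed manifold obtained. Choose a point $x_i$ on each core, and let $\omega_Z$ consist of the $m$ circles coming from $[-1,1]\times\{x_i\}$. Then
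\[
\KHI(L)\cong\II(Z,\emptyset,\omega_Z)_{(2)}.
\]
This is the lemma of \cite[Section 2.3]{KM10a} with auxiliary surface $\bigsqcup Q_i$. The distinguished surface of this closure consists of tori, so only the eigenvalue condition on $\mu(\pt)$ is needed.

\item[(b)] For balanced sutured manifolds, $\SHI$ takes disjoint unions to tensor products. It is unchanged by decomposition along a product annulus whose boundary circles are nonzero in $H_1(R_+)$ and $H_1(R_-)$. See \cite[Sections 6 and 7.5]{KM10b}, especially Proposition 6.7.

\item[(c)] For a knot, $\dim\KHI$ is at least the sum of the absolute values of the coefficients of the Alexander polynomial \cite[Corollary 1.2]{KM10a}.
\end{enumerate}

\section{Earrings and sutures}

Let $L_1,\dots,L_m$ be the components of $L$, and fix points $p_i\in L_i$.

\begin{PR}\label{crudeprop}
We have $\dim\KHI(L)\le 2^{m-1}\dim\widetilde{Kh}(L,p_m)$.
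\end{PR}

\begin{proof}
Add an earring $(e_i,u_i)$ at every $p_i$, and put
\[
V=\II\Bigl(S^3,\ L\cup\bigcup_i e_i,\ \sum_i u_i\Bigr).
\]
We show that $\dim\KHI(L)\le\dim V\le2^{m-1}\dim\II^\natural(L,p_m)$. The proposition then follows from Theorem \ref{KM}.

For the upper bound, apply Theorem \ref{skein} to one of the two crossings between $e_i$ and $L_i$, where $i<m$. Both smoothings are isotopic to the link with $e_i$ deleted. In both, $u_i$ joins a component to itself, so it is zero in the mod $2$ relative homology of $S^3$ and the link, and can be discarded. The earring at $p_m$ ensures that all the Floer groups are defined. Thus deleting an earring divides the dimension by at most $2$. Do this for $i=1,\dots,m-1$.

For the lower bound, let $S^1$ act on a tubular neighborhood of $L_i$ by rotating its meridian disks, with $e_i$ an orbit. Remove smaller invariant neighborhoods $\nu(L_i)$ and $\nu(e_i)$. What remains is $P\times S^1$, where $P$ is a pair of pants. Its boundary circles $\partial_0,\partial_1,\partial_2$ face $E(L)$, $\nu(L_i)$ and $\nu(e_i)$ respectively. The arc $u_i$ crosses it in $\alpha\times\{1\}$, where $\alpha$ runs from $\partial_1$ to $\partial_2$.

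Excise along $\partial_1\times S^1$ and $\partial_2\times S^1$ using $g\times\mathrm{id}$, where $g:\partial_1\to\partial_2$ reverses the boundary orientations and matches the ends of $\alpha$. Then $P$ closes up to a punctured torus and $\alpha$ closes up to a circle. The solid tori $\nu(L_i)$ and $\nu(e_i)$ are glued to each other, with the meridian of each going to a longitude of the other. So they split off as a copy of $(S^3,H,w)$, which we can discard by \eqref{hopf}. After doing this for every $i$ we have a closed manifold $Z$ with $m$ circles $\omega_Z$, and Theorem \ref{excision} gives
\[
V_{(2)}\cong\II(Z,\emptyset,\omega_Z)_{(2)}.
\]

This pair is the one described in (a). Indeed, $P$ is a collar of $\partial_0$ together with a band $[-1,1]\times[0,1]$, attached along $[-1,1]\times\{0,1\}$, in which $\alpha=[-1,1]\times\{\frac12\}$. The product of the band with $S^1$ is $[-1,1]\times Q_i$ for $Q_i=[0,1]\times S^1$, attached along two meridional annuli. The gluing $g\times\mathrm{id}$ identifies the two copies of the core $\{\frac12\}\times S^1$ as required. Hence $V_{(2)}\cong\KHI(L)$.
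\end{proof}

\begin{LE}\label{sum}
Let $L\#J_N$ be the connected sum along any component of $L$. Then $\dim\KHI(L\#J_N)\ge(2N+1)\dim\KHI(L)$.
\end{LE}

\begin{proof}
The summing sphere meets $E(L\#J_N)$ in an annulus bounded by two meridians. These cut a boundary torus into two annuli, and we place one suture in each. The first annulus is then a product annulus as in (b). Decomposing along it gives $E(L)\sqcup E(J_N)$, with two meridional sutures on every boundary torus. So $\KHI(L\#J_N)\cong\KHI(L)\otimes\KHI(J_N)$. The Alexander polynomial of $J_N$ is $\pm\sum_{j=-N}^N(-t)^j$, and (c) gives $\dim\KHI(J_N)\ge2N+1$.
\end{proof}

\section{Khovanov homology for pointed links}

Put $A=\Q[X]/(X^2)$, and let $B$ be the two-term complex $A\xrightarrow{X}A$. A point $p$ on a diagram of $L$ makes the Khovanov complex $CKh(L)$ a complex of free $A$-modules, and the reduced complex $\widetilde{CKh}(L,p)$ is the kernel of $X$. Only total dimensions will matter, so we omit all grading shifts.

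\begin{LE}\label{split}
For any link $L$ and $p\in L$, we have $\dim\widetilde{Kh}(L,p)\le\dim Kh(L)$. For the torus knot $J_N$, there is a homotopy equivalence of complexes of $A$-modules
\[
CKh(J_N)\simeq A\oplus B^{\oplus N}.
\]
\end{LE}

\begin{proof}
The Frobenius algebra $\Q[t,X]/(X^2-t)=\Q[X]$ over $\Q[t]$ defines a deformation of $CKh(L)$ \cite{Lee05,Kh06}. Through the point $p$, it is a bounded complex of finitely generated free $\Q[X]$-modules, and its reduction modulo $X^2$ is $CKh(L)$. Since $\Q[X]$ is a principal ideal domain, this complex is a direct sum of complexes of the forms $\Q[X]$ and $\Q[X]\xrightarrow{f}\Q[X]$. Modulo $X^2$, each $f$ is a unit, a unit times $X$, or zero. Therefore $CKh(L)\simeq A^{\oplus a}\oplus B^{\oplus b}$ over $A$ for some $a,b\ge0$, and
\[
\dim\widetilde{Kh}(L,p)=a+2b,\qquad \dim Kh(L)=2a+2b.
\]
This proves the inequality. For $J_N$, the first dimension is the determinant $2N+1$ because the knot is alternating \cite{MO08}, and the second is $2N+2$ \cite[Section 6.2]{Kh00}. So $a=1$ and $b=N$.
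\end{proof}

Fix a diagram of $L$ on which $\mathbf p=\{p_1,\dots,p_m\}$ avoids the crossings, and let $X_i$ act at $p_i$. Put $\mathbf X'=(X_1,\dots,X_{m-1})$, regarded as a sequence in $R_{m-1}$. The pointed Khovanov homology of \cite{BLS17} and its reduced version are
\[
Kh(L,\mathbf p)=H\bigl(K(\mathbf X,CKh(L))\bigr),\qquad
\widetilde{Kh}(L,\mathbf p)=H\bigl(K(\mathbf X',\widetilde{CKh}(L,p_m))\bigr).
\]
Let $L^N$ be the link obtained from $L$ by tying in a copy of $J_N$ at each of $p_1,\dots,p_m$. Let $\widetilde L^N$ be obtained by doing so at $p_1,\dots,p_{m-1}$ only. Both links have $m$ components.

\begin{PR}\label{growth}
For fixed $L$ and $N\to\infty$,
\begin{align*}
\dim Kh(L^N)&=N^m\dim Kh(L,\mathbf p)+O(N^{m-1}),\\
\dim\widetilde{Kh}(\widetilde L^N,p_m)&=N^{m-1}\dim\widetilde{Kh}(L,\mathbf p)+O(N^{m-2}).
\end{align*}
\end{PR}

\begin{proof}
In every resolution, a connected sum joins the two marked circles, which replaces $A\otimes_\Q A$ by $A\otimes_AA$. All edge maps commute with the actions of the marked points. So the Khovanov complex of a connected sum is the tensor product over $A$ of those of the summands \cite[Proposition 3.3]{Kh03}. With Lemma \ref{split} this gives
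\[
CKh(L^N)\cong CKh(L)\otimes_{A^{\otimes m}}CKh(J_N)^{\otimes m}
\simeq CKh(L)\otimes_{A^{\otimes m}}\bigl(A\oplus B^{\oplus N}\bigr)^{\otimes m},
\]
where the tensor powers are over $\Q$ and $A^{\otimes m}=R_m\otimes\Q$. Expand the last power. For each subset $S\subset\{1,\dots,m\}$ we get $N^{|S|}$ copies of a complex independent of $N$, namely the one with $B$ in the positions in $S$ and $A$ elsewhere. For the full set, $B^{\otimes m}=K(\mathbf X)\otimes\Q$. Taking homology proves the first formula.

In the same way, $CKh(\widetilde L^N)\cong CKh(L)\otimes_{A^{\otimes(m-1)}}CKh(J_N)^{\otimes(m-1)}$. The second factor is free over $A^{\otimes(m-1)}$, so taking the kernel of $X_m$ replaces $CKh(L)$ by $\widetilde{CKh}(L,p_m)$. The same expansion proves the second formula.
\end{proof}

The following result contains Theorem \ref{main} and its reduced form \cite[Theorem 5.4]{Xie18}.

\begin{THE}\label{final}
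For every link $L\subset S^3$, with one marked point $p_i$ on each component,
\begin{align*}
2\dim\KHI(L)&\le\dim Kh(L,\mathbf p)\le\rank_\Z H\bigl(K(\mathbf X,Kh(L;\Z))\bigr),\\
\dim\KHI(L)&\le\dim\widetilde{Kh}(L,\mathbf p)\le\rank_\Z H\bigl(K(\mathbf X',\widetilde{Kh}(L,p_m;\Z))\bigr).
\end{align*}
\end{THE}

\begin{proof}
Apply Lemma \ref{sum} ($m$ times), Proposition \ref{crudeprop}, Lemma \ref{split} and Proposition \ref{growth}, in that order:
\begin{align*}
2(2N+1)^m\dim\KHI(L)&\le2\dim\KHI(L^N)\\
&\le2^m\dim\widetilde{Kh}(L^N,p_m)\\
&\le2^m\dim Kh(L^N)\\
&=(2N)^m\dim Kh(L,\mathbf p)+O(N^{m-1}).
\end{align*}
Dividing by $(2N)^m$ and letting $N\to\infty$ gives $2\dim\KHI(L)\le\dim Kh(L,\mathbf p)$. Similarly,
\begin{align*}
(2N+1)^{m-1}\dim\KHI(L)&\le\dim\KHI(\widetilde L^N)\le2^{m-1}\dim\widetilde{Kh}(\widetilde L^N,p_m)\\
&=(2N)^{m-1}\dim\widetilde{Kh}(L,\mathbf p)+O(N^{m-2}),
\end{align*}
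which gives $\dim\KHI(L)\le\dim\widetilde{Kh}(L,\mathbf p)$.

For the right-hand inequalities, filter the double complex $K(\mathbf X,CKh(L))$ by Koszul degree. The spectral sequence converges to $Kh(L,\mathbf p)$, and its $E_2$-page is $H(K(\mathbf X,Kh(L)))$. Since $\Q$ is flat over $\Z$, the dimension of this page is $\rank_\Z H(K(\mathbf X,Kh(L;\Z)))$. The reduced case is identical.
\end{proof}

\begin{rmk}
Instantons enter this section only through Proposition \ref{crudeprop} and Lemma \ref{sum}. Any numerical link invariant that satisfies those two inequalities in place of $\dim\KHI$ also satisfies Theorem \ref{final}.
\end{rmk}

\begin{thebibliography}{KM10b}

\bibitem[BLS17]{BLS17} J.~A. Baldwin, A.~S. Levine and S. Sarkar, \emph{Khovanov homology and knot Floer homology for pointed links}, J. Knot Theory Ramifications \textbf{26} (2017), 1740004.

\bibitem[Dow24]{Dow24} N. Dowlin, \emph{A spectral sequence from Khovanov homology to knot Floer homology}, J. Amer. Math. Soc. \textbf{37} (2024); arXiv:1811.07848.

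\bibitem[HN13]{HN13} M. Hedden and Y. Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. \textbf{17} (2013), 3027--3076.

\bibitem[Kh00]{Kh00} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[Kh03]{Kh03} M. Khovanov, \emph{Patterns in knot cohomology. I}, Experiment. Math. \textbf{12} (2003), 365--374.

\bibitem[Kh06]{Kh06} M. Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. \textbf{190} (2006), 179--190.

\bibitem[Kr97]{Kr97} P.~B. Kronheimer, \emph{An obstruction to removing intersection points in immersed surfaces}, Topology \textbf{36} (1997), 931--962.

\bibitem[KM10a]{KM10a} P.~B. Kronheimer and T.~S. Mrowka, \emph{Instanton Floer homology and the Alexander polynomial}, Algebr. Geom. Topol. \textbf{10} (2010), 1715--1738.

\bibitem[KM10b]{KM10b} P.~B. Kronheimer and T.~S. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010), 301--364.

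\bibitem[KM11]{KM11} P.~B. Kronheimer and T.~S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 97--208.

\bibitem[Lee05]{Lee05} E.~S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

\bibitem[MO08]{MO08} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007 (2008), 60--81.

\bibitem[P26]{P26} \emph{A spectral sequence from knot Floer homology to instanton knot homology}, preprint (2026), arXiv:2612.26867.

\bibitem[Xie18]{Xie18} Y. Xie, \emph{Earrings, sutures and pointed links}, arXiv:1809.09254.

\bibitem[Xie21]{Xie21} Y. Xie, \emph{Instantons and annular Khovanov homology}, Adv. Math. \textbf{388} (2021); arXiv:1809.01568.

\bibitem[XZ21]{XZ21} Y. Xie and B. Zhang, \emph{On meridian-traceless $\mathrm{SU}(2)$-representations of link groups}, arXiv:2104.04839.

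\end{thebibliography}

\end{document}
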